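\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\E}{\mathrm{E}}

\begin{document}
\title{Metastability for diffusions with semi-permeable membranes that meet at junctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Brownian motion in a torus of any dimension that is divided into polyhedral cells by semi-permeable membranes. Each wall has its own permeability, so the process need not be reversible, and the small permeabilities need not have different orders. We show that the distribution of the process is approximated by a finite Markov chain, in total variation and uniformly over all large times, and we determine the rates of the chain, including the constant factors. The faces of codimension two, which the process never visits, produce transitions of their own. Their rates are given by the square root of a matrix that describes the angular motion. Faces of higher codimension do not contribute. We deduce all the metastable distributions and time scales, as well as the asymptotics of the small eigenvalues of high-contrast operators on arbitrary polyhedral partitions.
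\end{abstract}

{2020 Mathematics Subject Classification Numbers: 60J60, 60J27, 35B25, 35B40, 35P15.}

{Keywords: Metastability, Skew Brownian Motion, Junctions, High Contrast.}

\section{Introduction}

Let the torus $\mathbb T^d$, $d\ge2$, be divided into finitely many polyhedral cells $U_i$, and let a particle perform a Brownian motion inside each of them. The wall between adjacent cells $U_i$ and $U_j$ is a semi-permeable membrane: from a point of the wall, the particle proceeds into $U_j$ with probability $q_{ij}$ and into $U_i$ with probability $q_{ji}=1-q_{ij}$. These numbers depend on a parameter $\ep$, and some of them tend to zero as $\ep\downarrow0$. Certain groups of cells then become traps. We would like to know the distribution of the position $X^\ep_t$ of the particle when $t$ and $1/\ep$ are both large.

Freidlin and Koralov \cite{FK19} raised this question for smooth membranes that are pairwise disjoint. They described the limiting (metastable) distributions between the critical time scales, under a separation condition on the permeabilities. Disjointness matters there for two reasons. The domains are ordered by inclusion, which makes the process reversible. Also, the particle can escape from a trap only by crossing membranes one after another, so the time scales are products of inverse permeabilities. When the membranes meet, as they do in a tissue or a foam, both features are lost. This is the situation that we treat.

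Here is an example. Color the unit cubes of a periodic checkerboard black and white, and let the particle go to the white side of each wall with probability $\ep/(1+\ep)$. The black cubes are traps. They touch each other only along faces of codimension at least two, which the process never visits. An isolated trap would hold the particle for a time of order $\ep^{-1}$. In the checkerboard, it leaves after a time of order $\ep^{-1/2}$: it jumps at the rate $\sqrt\ep/2$ to each black cube that shares a face of codimension two with the current one.

The reason is the following. Call a face of codimension two a ridge, and let $(\rho,\theta)$ be polar coordinates around it. After a time change, $\log\rho$ is a Brownian motion and $\theta$ is an independent diffusion on a circle. The angle is metastable. It moves between the trapping sectors like a Markov chain whose generator $Q$ is of order $\ep$. An excursion of $\log\rho$ towards the ridge lasts longer than $T$ with probability of order $T^{-1/2}$. Averaging $e^{TQ}$ over the length of the excursion gives Bochner's subordinated generator
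\[
-\sqrt{-Q}=\int_0^\infty (e^{TQ}-I)\,\frac{dT}{\sqrt{4\pi T^3}} .
\]
Thus a ridge acts as a shortcut between all the traps that surround it. Near a face of higher codimension, $\log\rho$ has a drift, long excursions are exponentially rare, and there is no such effect.

In general, wall crossings and passages through ridges compete and combine, on many time scales. Our main result, Theorem~\ref{main}, describes the outcome for every polyhedral decomposition, in every dimension, with arbitrary permeabilities. The process is approximated by a single finite Markov chain at all large times, including the critical time scales. The order of each rate is the largest weight of a path in an explicit graph, whose edges come from walls and ridges. The constant factor is found from a boundary value problem that does not involve $\ep$, in which the ridges appear as line sources. In particular, if all the small permeabilities are of order $\ep$ and are asymptotically proportional, then all the time scales are integer powers of $\ep^{-1/2}$, with no logarithmic factors. We do not treat curved membranes, and we do not estimate the speed of convergence.

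Let us discuss related work. The square-root law is classical for the effective conductivity of high-contrast checkerboards and similar composites; see Dykhne \cite{Dy}, Keller \cite{Ke}, and Kozlov \cite{Ko}. The rate in our example agrees with that law. Those results concern a stationary, symmetric problem. Planar Brownian motion with membranes on rays with a common endpoint was studied in \cite{AP}. Metastability for diffusions with disjoint repelling hypersurfaces was recently described in \cite{KL}. The general theory for finite chains \cite{FK17,LX,BL} and semi-Markov processes \cite{KI} takes the asymptotics of the transition rates as its input, while finding them is the main problem here. For high-contrast operators in divergence form, the small eigenvalues were counted and bounded in \cite{GE,CJW}, and weighted Poincar\'e constants were bounded in \cite{PS} under a quasi-monotonicity condition, which excludes the junctions that matter here. Corollary~\ref{eig} gives their exact asymptotics with no such condition. We are not aware of earlier results on metastability for membranes that meet.

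Since the process is not reversible and the rates have many different orders, the proof requires relative estimates for positive solutions that are uniform in the permeabilities. The basic one is a radial Harnack inequality (Lemma~\ref{radial}), derived from the heat kernel bounds of Davies and Mandouvalos \cite{DM} in hyperbolic space. The passage to a Markov chain uses test functions that solve a Poisson equation, an idea that goes back to \cite{RS,LMS} and the papers cited there.

In Section~\ref{s2}, we construct the process. The rates at a ridge are defined in Section~\ref{s3}, and the results are stated in Section~\ref{s4}. Sections~\ref{s5}--\ref{s8} contain the lemmas. The main theorem is proved in Section~\ref{s9}, and its consequences in Section~\ref{s10}.

\section{Construction and basic properties of the process}\label{s2}

Fix a decomposition of $\mathbb T^d$ into finitely many convex polytopes, any two of which are disjoint or meet in a common face. Their interiors $U_i$ are the \emph{cells}. The relatively open faces of codimension one are the \emph{walls} $F_{ij}$, and those of codimension two are the \emph{ridges}. Non-convex cells are covered by subdividing them and putting $q_{ij}=1/2$ on the new walls. Let $\Sigma_k$ be the union of the closed faces of codimension $k$, and put
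\[
\rho_k=\dist(\cdot,\Sigma_k),\qquad \rho_{d+1}\equiv\operatorname{diam}\mathbb T^d,\qquad \Sigma=\Sigma_2,\qquad E=\mathbb T^d\setminus\Sigma .
\]
Positive constants $c,C$ never depend on $\ep$. We write $f\asymp g$ if $cg\le f\le Cg$, while $f\ll g$ and $f\sim g$ mean that $f/g\to0$ and $f/g\to1$ as $\ep\downarrow0$.

For intersecting polytopes $P,P'$ and $z\in P$, we have $\dist(z,P\cap P')\le C\dist(z,P')$. Hence there is $c_0>0$ such that, for $z\in\Sigma_k\setminus\Sigma_{k+1}$, every face that meets $B(z,c_0\rho_{k+1}(z))$ has $z$ in its closure. This ball, or a smaller concentric one, is called a \emph{model ball} of codimension $k$. For $k\ge2$, we use cylindrical coordinates $(y,\rho,\theta)\in\mathbb R^{d-k}\times[0,\infty)\times S^{k-1}$ in it, centered at $z$. The cell that contains a point is determined by $\theta$ alone.

Let $q_{ij}\in[0,1]$, $q_{ij}+q_{ji}=1$, be given for adjacent cells. Inside a cell, $X_t$ is a Wiener process. Near $F_{ij}$, it is obtained from a Wiener process by placing each excursion from the wall, independently, on the side of $U_j$ with probability $q_{ij}$ and on the side of $U_i$ otherwise. Thus the normal component is a skew Brownian motion \cite{Le}. These rules define a diffusion in $E$ up to its lifetime, the time when it leaves all compact subsets of $E$. We denote its semigroup by $P_t$. In a model ball centered on $F_{ij}$, both the killed transition density and the joint density of the exit time and exit point have the form
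\begin{equation}\label{skew}
\mathsf k(x,z)\pm(q_{ij}-q_{ji})\,\mathsf k(x^*,z).
\end{equation}
Here $\mathsf k$ is the corresponding Brownian density, the sign is plus if $z\in U_j$, and $x^*$ is whichever of $x$ and its mirror image lies on the side opposite to $z$.

We write $Lu=g$ if $u$ is continuous, its restriction $u_i$ to each cell is smooth up to the walls, $\frac12\Delta u=g$ in the cells, and
\begin{equation}\label{trans}
q_{ji}\,\partial_iu_i+q_{ij}\,\partial_ju_j=0\quad\text{on }F_{ij},
\end{equation}
where $\partial_i$ is the normal derivative pointing into $U_i$. If $g=0$, we call $u$ \emph{harmonic}. By the It\^o--Tanaka formula, $Lu=g$ implies that $u(X_t)-\int_0^tg(X_s)ds$ is a local martingale. For bounded $u$ and smooth $g$ supported away from the walls, the converse follows from \eqref{skew}.

In a model ball of codimension $k\ge2$, reflection in a wall changes neither $y$ nor $\rho$. Therefore, the skew-product representation of the Wiener process persists:
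\begin{equation}\label{prod}
X_t=(Y_t,\rho_t,\Theta_{A_t}),\qquad A_t=\frac12\int_0^t\rho_s^{-2}ds .
\end{equation}
Here $Y$ is a Wiener process, $\rho$ is a Bessel process of dimension $k$, and $\Theta$ is the diffusion on the sphere with generator $\Delta_\theta$ and the same rule at the walls. The three processes are independent, and only $\Theta$ depends on $q$.

\begin{lemma}\label{escape}
(a) The lifetime is infinite.

(b) There is $c>0$ such that, for all $q$, $x\in E$, and $r\le1$, with probability at least $c$ the process starting at $x$ reaches $\{\rho_2\ge cr\}$ before time $r^2$ and before leaving $B(x,r)$.
\end{lemma}
\proof (a) We show by induction on $k$, also for the local models extended to $\mathbb R^d$, that the process cannot die while staying in a compact set disjoint from $\Sigma_{k+1}$. For $k=1$, this is the definition of the lifetime. In a model of codimension $k\ge2$, the pair $(Y,\rho)$ stays in a compact subset of $\{\rho>0\}$ on bounded time intervals, so the process does not die, by the induction hypothesis. A compact set disjoint from $\Sigma_{k+1}$ is covered by finitely many balls $B$ such that $2B$ lies in a cell or is a model ball of codimension at most $k$. In each of them, the distance to the center is a $d$-dimensional Bessel process. Hence only finitely many passages from $B$ to $\partial(2B)$ occur in a finite time, and the process does not die during any of them. The case $k=d$ is the claim.

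(b) Suppose that $\rho_{k+1}\ge c'r$ at the current point, and let $r'$ be a small multiple of $c'r$. If $\rho_k<r'$, then the ball of radius $4r'$ around the nearest point of $\Sigma_k$ is a model ball. By \eqref{prod}, with probability bounded from below, $\rho$ reaches $r'$ before time $(r')^2$ and before $|Y|$ reaches $r'$. At that moment, $\rho_k=r'$. Apply this step for $k=d,\dots,2$. \qed

\begin{lemma}\label{cont}
The measure $P_t(x,\cdot)$ depends continuously, in total variation, on $t>0$, $x\in E$, and $q$.
\end{lemma}
\proof Cover $E$ by a locally finite family of balls $B$ such that $2B$ lies in a cell or is a model ball of codimension one. Put $\tau_0=0$, and let $\tau_{n+1}$ be the next exit time from $2B$, where $B\ni X_{\tau_n}$ is chosen by a fixed rule. The first ball can be the same for all nearby starting points. By \eqref{skew}, each of the measures $\mathrm P_x(\tau_n\le t<\tau_{n+1},X_t\in\cdot)$ is continuous in total variation. Their masses always add up to one, by Lemma~\ref{escape}(a). Hence their sum is continuous as well. \qed
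\medskip

From now on, we make the following assumption.
\medskip

\noindent{\bf Assumption 1.} We have $0<q_{ij}(\ep)<1$ and $q_{ij}(\ep)\to q^0_{ij}\in[0,1]$ as $\ep\downarrow0$.
\medskip

The corresponding processes are $X^\ep$ and $X^0$. Draw an \emph{arrow} from $i$ to $j$ if $q^0_{ij}>0$. A \emph{well} is a strongly connected set of cells that no arrow leaves. Let $a=1,\dots,N$ label the wells, and let $D_a$ be the union of the closed cells of $a$, with $\Sigma$ removed. The sets $D_a$ are disjoint and invariant for $X^0$. Let $h_a(x)$ be the probability that $X^0$, starting at $x$, reaches $D_a$. For each $a$, fix a closed ball $B_a$ with center $x_a$, called the \emph{core}, such that $2B_a$ lies in a cell of $a$.

\begin{lemma}\label{erg}
(a) The process $X^0$ has a unique invariant probability measure $\pi_a$ on $D_a$. It is positive on open subsets of $D_a$, and $\|P^0_t(x,\cdot)-\sum_ah_a(x)\pi_a\|_{TV}\le Ce^{-ct}$ for $x\in E$.

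(b) For each $\delta>0$, there is $T$ such that, for all small $\ep$, all $t\ge T$, and all bounded $\phi$,
\[
\|P^\ep_t\phi\|_\infty\le\delta\|\phi\|_\infty+\max_a|\pi_a(\phi)| .
\]
\end{lemma}
\proof By Lemma~\ref{escape}(b), there is a compact set $E_0\subset E$ that is reached by time one with probability at least $c$, for all $x$ and $q$. The function $P^0_s(x,\bigcup_aB_a)$ is continuous on $E_0\times[1,2]$. It is positive, since arrows lead from each cell to a well. From $B_a$, the Wiener process killed outside $2B_a$ has a density on $B_a$ at time one that is bounded from below. Thus $P^0_3(x,\cdot)$ dominates a fixed multiple of a mixture of the uniform distributions on the cores. For $x\in D_a$, only $B_a$ occurs in the mixture. Doeblin's theorem now gives (a). By (a) and Lemma~\ref{cont}, the bound in (b) holds, with $\delta/2$, for $x\in E_0$ and $t\in[T/2,T]$, if $T$ is large and $\ep$ is small. The hitting time of $E_0$ has uniformly exponential tails. The strong Markov property gives (b) for $t=T$, and therefore for $t\ge T$. \qed

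\section{Transition rates at a ridge}\label{s3}

Fix a ridge $R$. The cells around $R$ divide the circle of the variable $\theta$ into sectors. Keep only the arrows that cross the walls containing $R$. A strongly connected set of sectors that none of these arrows leaves is called a \emph{local well}. Local wells are denoted by $\alpha,\beta$. They need not belong to wells. In each local well $\alpha$, choose a sector $i(\alpha)$, and call its midpoint $\theta_\alpha$ a \emph{marked point}.

Suppose that there are at least two local wells. Then each of them is an arc, and $0<q^0_{ij}<1$ on its interior walls. Moving from $\theta_\alpha$ in either direction up to the next marked point, define a piecewise constant function $p_\alpha$: it starts from the value one and is multiplied by $q_{ij}/q_{ji}$ when we pass from sector $i$ to sector $j$. Put
\begin{equation}\label{Q}
\mu_\alpha=\lim_{\ep\downarrow0}\int_\alpha p_\alpha\,d\theta,\qquad
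Q_{\alpha\beta}=\frac1{\mu_\alpha}\sum_{I}\Big(\int_I\frac{d\theta}{p_\alpha}\Big)^{-1},\quad\beta\neq\alpha,
\end{equation}
where the sum is over the arcs $I$ that join $\theta_\alpha$ to $\theta_\beta$ and contain no other marked point. Choose the diagonal entries so that $Q=Q^R$ has zero row sums. This is an irreducible Markov generator, and $Q\to0$ as $\ep\downarrow0$. The \emph{junction rates} are
\begin{equation}\label{gamma}
\gamma_{\alpha\beta}=\big(-\sqrt{-Q}\,\big)_{\alpha\beta}=\frac1\pi\int_0^\infty\lambda^{1/2}\,(\lambda-Q)^{-1}_{\alpha\beta}\,d\lambda,\qquad\alpha\ne\beta .
\end{equation}
They are positive and tend to zero. For two local wells, $\gamma_{\alpha\beta}=Q_{\alpha\beta}/\sqrt{Q_{\alpha\beta}+Q_{\beta\alpha}}$. A ridge with one local well has no junction rates.

\section{Formulation of the main result}\label{s4}

We impose the regularity condition of \cite{FK17}, whose only role is to exclude oscillations in $\ep$.
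\medskip

\noindent{\bf Assumption 2.} Each ratio of two finite products of the numbers $q_{ij}$ and $\gamma_{\alpha\beta}$ has a limit in $[0,\infty]$ as $\ep\downarrow0$.
\medskip

Every sequence of permeabilities in $(0,1)$ has a subsequence that satisfies Assumptions 1 and 2. They also hold for power-law permeabilities (Corollary~\ref{meta}).

Consider the directed graph on the set of cells with two kinds of edges. Each wall gives an edge $i\to j$ of weight $q_{ij}$ and an edge $j\to i$ of weight $q_{ji}$. Each ridge gives \emph{junction edges} $i(\alpha)\to i(\beta)$ of weight $\gamma_{\alpha\beta}$. The weight of a path is the product of the weights of its edges.

Fix a well $b$. Let $\kappa_i=\kappa_{ib}(\ep)$ be the weight of a path from $i$ to $b$ that has the largest order. When several cells give the same order, we use one and the same such function for all of them, and we use $\kappa_i=1$ for the order one. Then $\kappa_i$ has a common value $\kappa_{ab}$ on each well $a$, and a common value $\kappa_\alpha$ on each local well $\alpha$. The limits
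\[
c_{ij}=\lim_{\ep\downarrow0}q_{ij}\kappa_j/\kappa_i,\qquad c_{\alpha\beta}=\lim_{\ep\downarrow0}\gamma_{\alpha\beta}\kappa_\beta/\kappa_\alpha
\]
exist and are finite. Note that $c_{\alpha\beta}>0$ implies $\kappa_\alpha\ll\kappa_\beta$.

Fix smooth functions $\chi_a\ge0$ supported in $B_a$ with $\pi_a(\chi_a)=1$. Let $G_a$ be the Green operator of $\frac12\Delta$ in $2B_a$, and let $K=2^d\max_a\|G_a\chi_a\|_\infty$. Put
\[
\omega=\prod_{k=2}^d\Big(\frac{\rho_{k+1}}{\rho_k}\Big)^{k/2-1}\log\frac{2\rho_{k+1}}{\rho_k}.
\]
For a ridge $R$, a local well $\alpha$, and $\psi\in C_c^\infty(R)$, write
$\langle w\rangle_\alpha(\ell)=\int_R\psi(y)\,w(y,e^{-\ell},\theta_\alpha)\,dy$. If $d=2$, then $R$ is a point of measure one.

The \emph{limiting problem} for $b$ is to find functions $w=w_i$, smooth on $\overline U_i\setminus\Sigma$, and numbers $m_{ab}$, $a\ne b$, with the following properties.

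(1) $\frac12\Delta w=\sum_{a\ne b}m_{ab}\chi_a$ in the cells, $w(x_a)=Km_{ab}$ for $a\neq b$, and $w(x_b)=1$.

(2) If $\kappa_i=\kappa_j$, then $w_i=w_j$ and $q^0_{ji}\partial_iw_i+q^0_{ij}\partial_jw_j=0$ on $F_{ij}$. If $\kappa_i\ll\kappa_j$, then $w_j=0$ and $\partial_iw_i=-c_{ij}\partial_jw_j$ on $F_{ij}$.

(3) For all $R$, $\alpha$, and $\psi$, the following limits exist and are equal:
\begin{equation}\label{junc}
\lim_{\ell\to\infty}\frac{\langle w\rangle_\alpha(\ell)}{\ell}=\lim_{\ell\to\infty}\sum_{\beta\ne\alpha}c_{\alpha\beta}\langle w\rangle_\beta(\ell).
\end{equation}

(4) $|w|\le C\omega$.
\medskip

This problem does not involve $\ep$. It is solved successively, in the order of decreasing $\kappa_i$. At each step, the part of $w$ that is already known supplies sources on the walls and on the ridges. Let $\widehat M=\widehat M(\ep)$ be the Markov generator on the set of wells with the rates
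\[
\widehat M_{ab}=m_{ab}\,\kappa_{ab}(\ep),\qquad a\ne b .
\]

\begin{theorem}\label{main}
Suppose that Assumptions 1 and 2 hold. For each $b$, the limiting problem has a unique solution, and $m_{ab}>0$ for $a\ne b$. For each function $T(\ep)\to\infty$,
\[
\lim_{\ep\downarrow0}\ \sup_{t\ge T(\ep)}\Big\|\mathrm P_x(X^\ep_t\in\cdot\,)-\sum_{a,b}h_a(x)\,\big(e^{t\widehat M}\big)_{ab}\,\pi_b\Big\|_{TV}=0,
\]
uniformly for $x$ in compact subsets of $E$.
\end{theorem}

The theorem holds for every choice of the cores, the functions $\chi_a$, and the marked points. We do not claim that each individual $m_{ab}$ is independent of these choices.

To read off the metastable distributions, recall that a \emph{forest} for an $N$-state generator assigns to each state, except for some states called roots, one outgoing transition, in such a way that there are no cycles. Its weight is the product of the rates of these transitions. Let $\Phi_j$ be the total weight of the forests with $j$ roots. Let $\Phi_j(a,b)$ be the total weight of those among them in which the path from $a$ ends at the root $b$. For the generator $\widehat M$, put $t_j=\Phi_{j+1}/\Phi_j$ for $1\le j<N$, $t_0=\infty$, and $t_N=1$.

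\begin{corollary}\label{meta}
(a) Under Assumptions 1 and 2, $t_j\le Ct_{j-1}$. If $t_j\ll t(\ep)\ll t_{j-1}$, where $1\le j\le N$, then the distribution of $X^\ep_{t(\ep)}$ converges in total variation to
\[
\sum_{a,b}h_a(x)\Big(\lim_{\ep\downarrow0}\frac{\Phi_j(a,b)}{\Phi_j}\Big)\pi_b .
\]

(b) Suppose that each $q_{ij}\in(0,1)$ is equivalent to a positive constant times $\ep^{\nu_{ij}}$, where the exponents belong to an additive group $\mathbb G\subseteq\mathbb R$. Then Assumptions 1 and 2 hold, and each $t_j$, $1\le j<N$, is equivalent to a positive constant times $\ep^{-\nu}$ with $\nu\in\frac12\mathbb G$.
\end{corollary}

The next corollary concerns the reversible case. Here $1/(2\lambda_2)$ is the best constant in the Poincar\'e inequality with the weight $p$.

\begin{corollary}\label{eig}
Let $p=p^\ep$ take a positive constant value $p_i$ on each cell, and let $q_{ij}=p_j/(p_i+p_j)$ satisfy Assumptions 1 and 2. Let $0=\lambda_1<\lambda_2\le\dots$ be the eigenvalues of $-\frac1{2p}\operatorname{div}(p\nabla)$ on $\mathbb T^d$. Let $z_1=0,z_2,\dots,z_N$ be the eigenvalues of $\widehat M$, listed in the order of decreasing real part. Then $\lambda_j\sim-\operatorname{Re}z_j$ for $2\le j\le N$, and $\liminf_{\ep\downarrow0}\lambda_{N+1}>0$.
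\end{corollary}

When direct passages through ridges dominate, the rates can be written in closed form.

\begin{proposition}\label{explicit}
Let Assumptions 1 and 2 hold. Suppose that there is a positive function $p$ on $D_a$, constant on the cells, such that $\int_{D_a}p\,dx=1$ and $p_iq^0_{ij}=p_jq^0_{ji}$ for adjacent $i,j\in a$. Suppose that every path of the largest order from $a$ to $b$ first leaves $a$ along a junction edge that ends in $b$. Then, with $|R|$ denoting the $(d-2)$-dimensional volume,
\[
\widehat M_{ab}\sim\frac12\sum_R|R|\sum_{\alpha\subseteq a,\ \beta\subseteq b}\gamma_{\alpha\beta}\int_\alpha p\,d\theta .
\]
\end{proposition}

For example, let the $D_a$ be polyhedral traps without common walls. Let the outer side of their boundaries be chosen with probability $\ep/(1+\ep)$, and let $q_{ij}=1/2$ on all other walls. Then $Q^R\sim\ep Q^R_1$, where each gap between the arcs $\alpha$ and $\beta$ contributes $(|\alpha|\cdot|\text{gap}|)^{-1}$ to $(Q^R_1)_{\alpha\beta}$. The proposition applies to traps that share a ridge, while $\kappa_{ab}=O(\ep)$ for other pairs. Hence, on the time scale $\ep^{-1/2}$, the limiting chain has the rates
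\[
\frac1{2|D_a|}\sum_R|R|\sum_{\alpha\subseteq a,\ \beta\subseteq b}|\alpha|\,\Big(-\sqrt{-Q^R_1}\Big)_{\alpha\beta}.
\]
For the checkerboard, $(Q_1^R)_{\alpha\beta}=8/\pi^2$, which gives the value $1/2$ mentioned in the Introduction.

\section{A lemma on finite Markov chains}\label{s5}

By the matrix-tree theorem \cite{Ch}, an $N$-state Markov generator $M$ satisfies
\begin{equation}\label{forest}
\det(\lambda-M)=\sum_{j=1}^N\Phi_j\lambda^j,\qquad \lambda(\lambda-M)^{-1}_{ab}=\frac{\sum_j\Phi_j(a,b)\lambda^j}{\sum_j\Phi_j\lambda^j}.
\end{equation}
We also use the version of this theorem with an absorbing state. If a matrix has non-positive off-diagonal entries and positive row sums, then each entry of its inverse is a ratio of two polynomials, of degree at most $N$ and with non-negative coefficients, in the row sums and the absolute values of the off-diagonal entries. Consequently:
\medskip

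\noindent(F) Multiplying these quantities by factors $1+O(\delta)$, with $\delta$ small, multiplies each entry of the inverse by $1+O(\delta)$.

\begin{lemma}\label{chain}
The following statements hold with constants that depend only on $N$.

(a) Each eigenvalue $z$ of $M$ satisfies $-\operatorname{Re}z\ge c|z|$. If $M$ is irreducible and the eigenvalues are ordered by absolute value, then $\Phi_j/\Phi_{j+1}\asymp|z_{j+1}|$.

(b) $\sup_{t>0}t\|Me^{tM}\|+\int_0^\infty\|Me^{tM}\|dt\le C$.

(c) If two families of generators satisfy $M_{ab}\sim M'_{ab}$ for $a\ne b$, then $\sup_t\|e^{tM}-e^{tM'}\|\to0$.
\end{lemma}
\proof (a) If the first claim fails, there are generators $M_n$ with eigenvalues tending to $i$. A limit point of the matrices $e^{M_n}$ is a stochastic matrix with the eigenvalue $e^i$. This is impossible, since $e^i$ is not a root of unity. The first claim shows that the real linear and quadratic factors of $\det(\lambda-M)$ have coefficients comparable to those of $\lambda+|z|$ and $(\lambda+|z|)^2$. Hence $\Phi_j\asymp|z_{j+1}\cdots z_N|$.

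(b) We prove this by induction on the dimension, for all complex matrices with $\sup_t\|e^{tM}\|\le C_1$ (in the Euclidean norm) and with spectrum in the sector from (a). By scaling, we may assume that $\|M\|=1$. Such matrices form a compact set, so it is enough to argue near one of them, $M_0$. It is not nilpotent, since its semigroup is bounded, so it has a non-zero eigenvalue. For $M$ near $M_0$, the spectral projection for the eigenvalues near zero is uniformly bounded and has smaller rank. The induction hypothesis applies on its range. On the complementary subspace, $e^{tM}$ decays at a uniform exponential rate.

(c) Take any $t(\ep)>0$. By (b), the bounded functions $s\mapsto e^{stM}-e^{stM'}$ are equicontinuous on compact subsets of $(0,\infty)$. By (F), their Laplace transforms tend to zero. Hence they tend to zero at $s=1$. \qed

\section{Behavior of positive solutions near the faces}\label{s6}

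The constants in this section do not depend on $q$.

\begin{lemma}\label{wall}
Let $B$ be a ball of radius $r$ centered on $F_{ij}$ such that $2B$ is a model ball. Let $u\ge0$ be harmonic in $2B$. Let $s_i,s_j$ be its values at the two points of $\partial B$ farthest from the wall, and put $s_{ij}=q_{ji}s_i+q_{ij}s_j$. Then $s_{ij}\le Cs_i$, and in $B\cap U_i$,
\[
u\asymp s_{ij}+s_i\dist(\cdot,F_{ij})/r,\qquad|\nabla^nu|\le C_ns_ir^{-n}.
\]
\end{lemma}
\proof Let $r=1$, and let $\tilde u_j$ be the reflection of $u_j$ in the wall. By \eqref{trans}, the function $\bar u=q_{ji}u_i+q_{ij}\tilde u_j$ has zero normal derivative. It extends evenly to a non-negative solution of the Laplace equation in $2B$, so $\bar u\asymp s_{ij}$ in $\frac74B$. Since $u=\bar u$ on the wall, the maximum principle gives $u_i\ge cs_{ij}$ in $\frac32B\cap U_i$. In particular, $s_{ij}\le Cs_i$.

The function $u_i-\bar u$ vanishes on the wall and extends oddly. It is at least $-Cs_i$ in $\frac74B\cap U_i$, and at most $s_i$ at the point that defines $s_i$. The Poisson formula for the half-ball then bounds its absolute value by $Cs_i$ in $\frac32B$. This gives the bounds on the derivatives and the upper bound on $u$. Finally, $u_i\ge cs_i\dist(\cdot,F_{ij})$ by the Harnack inequality and Hopf's barrier. \qed

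\begin{lemma}\label{radial}
Let $u\ge0$ be bounded and harmonic in a model ball of codimension $k\ge2$, rescaled to have radius two. For all $\theta$ and $\rho\le1/2$,
\[
u(0,\rho,\theta)\le C\rho^{1-k/2}\log(1/\rho)\,u(0,\tfrac12,\theta).
\]
If $k=2$ and $\tau$ is the exit time from the unit ball for the process starting at $(0,\frac12,\theta)$, then $\mathrm P(A_\tau\in dt,\ \rho_\tau\ge\frac12)\ge ct^{-3/2}dt$ for $t\ge1$.
\end{lemma}
\proof Put $\zeta=(Y_\tau,\rho_\tau)$. By \eqref{prod}, $u(0,\rho,\theta)=\E\,u(\zeta,\Theta_{A_\tau})$, where $\Theta$ is independent of $(A_\tau,\zeta)$. So it is enough to compare the densities of $(A_\tau,\zeta)$ for the starting points $(0,\rho)$ and $(0,\frac12)$.

Let $n=d-k+1$ and $\sigma=(d-2)/2$, and view $\{(y,\rho):\rho>0\}$ as the hyperbolic space $\mathbb H^n$. In the clock $A$, the generator of $(Y,\rho)$ is
\[
\Delta_{\mathbb H}+2\sigma\rho\,\partial_\rho=\rho^{-\sigma}\Delta_{\mathbb H}\,\rho^{\sigma}-\sigma(\sigma-n+1).
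\]
The hemisphere $|y|^2+\rho^2=1$ is totally geodesic, and its distance from $(0,\rho)$ is $s=\log(1/\rho)$. The distance $r$ from $(0,\rho)$ to a point $\zeta$ of the hemisphere satisfies $\cosh r=\cosh s\,\cosh r_*$, where $r_*$ is the distance from $(0,1)$ to $\zeta$. Let $p^{(n)}_t(r)$ be the kernel of $e^{t\Delta_{\mathbb H}}$. By the reflection principle, the exit density for $\Delta_{\mathbb H}$ is $-2\,\partial_rp^{(n)}_t(r)\sinh s/\sinh r$. We use Millson's identity (see \cite{GN}) and the bound of \cite{DM}:
\begin{gather*}
-\partial_rp_t^{(n)}(r)=2\pi e^{nt}\sinh r\;p^{(n+2)}_t(r),\\
p^{(n+2)}_t(r)\asymp t^{-\frac{n+2}2}(1+r)(1+r+t)^{\frac{n-1}2}\exp\Big(-\frac{(n+1)^2t}4-\frac{(n+1)r}2-\frac{r^2}{4t}\Big).
\end{gather*}
Thus the density of $(A_\tau,\zeta)$ is
\begin{equation}\label{dens}
4\pi\,(\rho(\zeta)/\rho)^\sigma\,e^{(n-\sigma(\sigma-n+1))t}\,\sinh s\;p^{(n+2)}_t(r).
\end{equation}
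Let $r_0$ be the value of $r$ for $\rho=\frac12$. Then $\delta=r-r_0$ is non-negative, and $\delta=s+O(1)$ uniformly in $\zeta$. Since $(1+\delta/(1+t))^{(n-1)/2}e^{-\delta^2/4t}\le C$, we get $p_t^{(n+2)}(r)\le Cs\,e^{-(n+1)s/2}p_t^{(n+2)}(r_0)$. The ratio of the two densities is therefore at most
\[
Cs\,e^{(\sigma+1-(n+1)/2)s}=Cs\,e^{(k/2-1)s}.
\]
For $k=2$, we have $\sigma=(n-1)/2$. The factors that are exponential in $t$ then cancel, and \eqref{dens} is of order $t^{-3/2}$ for $t\ge1$ and bounded $r$. \qed
\medskip

Fix points $o_i\in U_i$ outside the cores. Let $\mathcal H$ be the class of bounded non-negative functions on $E$ that are harmonic outside the cores.

\begin{lemma}\label{growth}
If $u\in\mathcal H$, then $u+\rho_2|\nabla u|\le Cu(o_i)\,\omega$ in $U_i$, outside the doubled cores. Moreover, $q_{ij}u(o_j)\le Cu(o_i)$.
\end{lemma}
\proof Let $x\in U_i$. For $k=2,\dots,d+1$, we find points $x^k\in U_i$, with $x^2=x$, such that $\rho_j(x^k)\asymp\rho_{\max(j,k)}(x)$ for all $j\ge2$. If $\rho_k/\rho_{k+1}$ at $x^k$ exceeds a small constant, let $x^{k+1}=x^k$. Otherwise, take the model ball centered at the point of $\Sigma_k$ nearest to $x^k$, whose radius is a small fixed multiple of $\rho_{k+1}$. Move $x^k$ along its ray from the center to a quarter of the radius, and call the new point $x^{k+1}$. This preserves the cell and the ratios $\rho_j/\rho_k$ for $j\le k$, and changes $\rho_j$, $j>k$, by bounded factors. By Lemma~\ref{radial}, $u(x^k)/u(x^{k+1})$ is at most a constant times the $k$-th factor of $\omega(x)$. The last point is at a distance of order one from $\Sigma$, so $u(x^{d+1})\le Cu(o_i)$ by the Harnack inequality and Lemma~\ref{wall}. The remaining claims follow from Lemma~\ref{wall} and interior estimates, applied at the scale $\rho_2(x)$ and at the unit scale. \qed

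\section{Behavior of positive solutions near a ridge}\label{s7}

Fix a ridge. Let $T_t$ be the semigroup of $\Theta$, and let $G$ be the Green operator of $\Theta$ killed at the marked points. Let $e_\beta(\theta)$ be the probability that $\theta_\beta$ is the first marked point to be reached. A function $f$ in the domain of the generator of $\Theta$ satisfies
\begin{equation}\label{interp}
f=\sum_\beta f(\theta_\beta)e_\beta-Gf''.
\end{equation}
The walls and the midpoints of the sectors will be called \emph{nodes}. Let $\Pi(z,z')$ be the transition probabilities of $\Theta$ between neighboring nodes. They are equal to $1/2$ from a midpoint, and are of order $q_{ij}$ from $F_{ij}$ to the midpoint of sector $j$.

\begin{lemma}\label{green}
Let $f\ge0$ be linear between neighboring nodes, and let $\Pi(z,z')f(z')\le C_1f(z)$ for each unmarked node $z$. Then $Gf\le Cf$ and $\sum_\beta f(\theta_\beta)e_\beta\le Cf$, where $C$ depends on $C_1$. In particular, $Ge_\beta\le Ce_\beta$.
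\end{lemma}
\proof Consider one arc between consecutive marked points. Either $f$ vanishes on it, or $f>0$ at all its unmarked nodes. In the latter case, let $\Pi^\circ$ be the restriction of $\Pi$ to these nodes. The matrix $f(z)^{-1}\Pi^\circ(z,z')f(z')$ has bounded entries. Also, $\det(I-\Pi^\circ)\ge c$, since for $q=q^0$ a marked point can be reached from every node. By Cramer's rule, $(I-\Pi^\circ)^{-1}f\le Cf$.

At the unmarked nodes, $Gf$ and $\sum_\beta f(\theta_\beta)e_\beta$ both have the form $(I-\Pi^\circ)^{-1}g$. For the first function, $g(z)$ is the expected integral of $f$ until a neighboring node is reached. For the second one, $g(z)=\sum_\beta\Pi(z,\theta_\beta)f(\theta_\beta)$. In both cases, $g\le C(f+\Pi f)\le Cf$, which proves the bounds at the nodes. Between neighboring nodes $z,z'$, the functions $e_\beta$ are linear, and $Gf$ exceeds its linear interpolation by at most $C(f(z)+f(z'))\dist(\theta,\{z,z'\})\le Cf(\theta)$. \qed
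\medskip

The Poisson operator for the half-cylinder of the variables $(\log(1/\rho),\theta)$ is
\[
\mathcal P_\xi=\int_0^\infty\eta_\xi(t)\,T_t\,dt,\qquad\eta_\xi(t)=\frac{\xi}{\sqrt{4\pi t^3}}\,e^{-\xi^2/4t}.
\]

\begin{lemma}\label{poisson}
For $\alpha\ne\beta$ and fixed $\xi>0$, we have $\mathcal P_\xi e_\beta(\theta_\alpha)\sim\xi\gamma_{\alpha\beta}$.
\end{lemma}
\proof Let $[f']_\alpha$ be the jump of the derivative of $f$ at $\theta_\alpha$. Formula \eqref{Q} says that $Q_{\alpha\beta}=[e_\beta']_\alpha/\mu_\alpha$. Define the positive functionals $J_\alpha(g)=[(Gg)']_\alpha/\mu_\alpha$. By \eqref{interp},
\begin{equation}\label{jump}
\sum_\iota Q_{\alpha\iota}f(\theta_\iota)=J_\alpha(f''),
\end{equation}
where $\iota$ runs over the local wells. Lemma~\ref{green} gives $J_\alpha(e_\iota)\le CQ_{\alpha\iota}$ for $\iota\ne\alpha$. The function $G1$ is determined by a non-degenerate finite linear system, so it converges to its counterpart for $q^0$. On the arc $\alpha$, away from $\theta_\alpha$, the latter solves $(p_\alpha f')'=-p_\alpha$ with zero derivative at the ends. Hence $J_\alpha(1)\to1$, and so $J_\alpha(e_\alpha)\to1$.

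Let $\lambda>0$ be small, $G_\lambda=(I+\lambda G)^{-1}G$, and $e^\lambda_\iota=e_\iota-\lambda G_\lambda e_\iota$. Since $0\le G_\lambda e_\iota\le Ge_\iota$, we have $(1-C\lambda)e_\iota\le e^\lambda_\iota\le e_\iota$. The function $f=\int_0^\infty e^{-\lambda t}T_te_\beta\,dt$ satisfies $f''=\lambda f-e_\beta$. By \eqref{interp}, $f=\sum_\iota f(\theta_\iota)e_\iota^\lambda+G_\lambda e_\beta$. So \eqref{jump} becomes
\[
\sum_\iota(\lambda S-Q)_{\alpha\iota}\,f(\theta_\iota)=S_{\alpha\beta}\quad\text{for all }\alpha,\qquad\text{where }S_{\alpha\iota}=J_\alpha(e^\lambda_\iota).
\]
Here $S_{\alpha\alpha}=1+O(\lambda)+o(1)$ and $0\le S_{\alpha\iota}\le CQ_{\alpha\iota}$ for $\iota\ne\alpha$. Thus the off-diagonal entries and the row sums of $\lambda S-Q$ differ from those of $\lambda-Q$ by factors $1+O(\lambda)+o(1)$. By (F), the same is true for the entries of the inverse, compared with $\mathcal R(\lambda)=(\lambda-Q)^{-1}$. For $\alpha\ne\beta$, we also have $\sum_{\iota\ne\beta}\mathcal R_{\alpha\iota}Q_{\iota\beta}=(\lambda-Q_{\beta\beta})\mathcal R_{\alpha\beta}$. Therefore, with $\phi(t)=T_te_\beta(\theta_\alpha)$,
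\begin{equation}\label{lap}
\int_0^\infty e^{-\lambda t}\phi(t)\,dt=(1+O(\lambda)+o(1))\,\mathcal R_{\alpha\beta}(\lambda),
\end{equation}
uniformly for small $\lambda$.

Let $\delta=\max_\iota|Q_{\iota\iota}|\to0$. The expansion $\mathcal R(\lambda)=\sum_{n\ge0}(Q+\delta)^n(\lambda+\delta)^{-n-1}$ shows that $(\lambda+\delta)^2\mathcal R_{\alpha\beta}(\lambda)$ is non-increasing. By \eqref{gamma}, $\gamma_{\alpha\beta}\ge c\delta^{3/2}\mathcal R_{\alpha\beta}(\delta)$. Hence $\mathcal R_{\alpha\beta}(\lambda)\le C\delta^{1/2}\lambda^{-2}\gamma_{\alpha\beta}$ for $\lambda\ge\delta$. For a small fixed $\lambda_0$ and each fixed $T$, this bound and \eqref{lap} give
\[
\int_0^T\phi\,dt=o(\gamma_{\alpha\beta}),\qquad\int_0^\infty\Big(\frac1\pi\int_0^{\lambda_0}\lambda^{1/2}e^{-\lambda t}d\lambda\Big)\phi(t)\,dt=(1+O(\lambda_0)+o(1))\gamma_{\alpha\beta}.
\]
The function in the large parentheses and the function $\eta_\xi(t)/\xi$ are bounded, and both are equivalent to $(4\pi t^3)^{-1/2}$ as $t\to\infty$. So one can be replaced by the other. It remains to let $\lambda_0\downarrow0$. \qed

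\begin{lemma}\label{ridge}
Let $u=u^\ep\in\mathcal H$ and $u(o_i)\asymp s_i>0$. Put $s_\alpha=s_{i(\alpha)}$. Then $\gamma_{\alpha\beta}s_\beta\le Cs_\alpha$. Suppose that, along a sequence $\ep\downarrow0$, we have $u/s_i\to w_i$ locally uniformly in $U_i$ and $\gamma_{\alpha\beta}s_\beta/s_\alpha\to c_{\alpha\beta}$. Then $w$ satisfies \eqref{junc} with these coefficients.
\end{lemma}
\proof Let $f(\theta)$ be equal to $s_i$ at the midpoint of sector $i$, equal to $q_{ji}s_i+q_{ij}s_j$ at $F_{ij}$, and linear between the nodes. By Lemma~\ref{wall}, $f$ satisfies the hypothesis of Lemma~\ref{green}. Moreover, $u(y,\rho,\theta)\asymp f(\theta)$ when $y$ ranges over a compact subset of $R$ and $\rho$ over a compact set of small positive values.

We apply the martingale property of $u(X)$ and the independence in \eqref{prod} twice. With positive probability, $(Y,\rho)$ stays in such a compact range until $A=1$. This gives $T_tf\le Cf$ for $t\le1$. The last statement of Lemma~\ref{radial} gives $\int_1^\infty t^{-3/2}T_tf\,dt\le Cf$. Hence
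\begin{equation}\label{basic}
\int_0^\infty\min(1,t^{-3/2})\,T_tf\,dt\le Cf .
\end{equation}
For $\xi\ge1$, we have $\eta_\xi\le C\xi\min(1,t^{-3/2})$ and $|\partial_\xi^2\eta_\xi|\le C\xi^{-1}\min(1,t^{-3/2})$. So $|g|\le f$ implies
\begin{equation}\label{pb}
|\mathcal P_\xi g|\le C\xi f,\qquad|\partial_\theta^2\mathcal P_\xi g|=|\partial_\xi^2\mathcal P_\xi g|\le Cf/\xi .
\end{equation}
Since $s_\beta e_\beta\le Cf$ by Lemma~\ref{green}, the first claim follows from \eqref{pb} and Lemma~\ref{poisson}.

Let $v(\ell,\theta)=\int\psi(y)u(y,e^{-\ell},\theta)dy$. By Lemma~\ref{radial}, $u\le C\ell f$ for $y\in\operatorname{supp}\psi$ and large $\ell$. Therefore,
\[
|v|\le C\ell f,\qquad|(\partial_\ell^2+\partial_\theta^2)v|=e^{-2\ell}\Big|\int u\,\Delta\psi\,dy\Big|\le C\ell e^{-2\ell}f .
\]
Fix a large $l$, and let $V(\xi,\cdot)=\mathcal P_\xi v(l,\cdot)$. For fixed $\ep$, the function $v$ is bounded, so $v(l+\xi,\cdot)-V(\xi,\cdot)$ is the Green potential of $-(\partial_\ell^2+\partial_\theta^2)v$ in the half-cylinder. The killed heat kernel $g_t$ of the half-line satisfies $g_t(\xi,\xi')\le C\xi\xi't^{-3/2}$ and $\int g_t\,d\xi'\le1$. So, for $\xi\ge1$, by \eqref{basic},
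\begin{equation}\label{err}
|v(l+\xi,\cdot)-V(\xi,\cdot)|\le C\int_0^\infty\!\!\int_0^\infty g_t(\xi,\xi')(l+\xi')e^{-2(l+\xi')}\,T_tf\,d\xi'dt\le Ce^{-l}\xi f .
\end{equation}
By \eqref{pb}, $|\partial^2_\theta V(l^2,\cdot)|\le Cf/l$. Then \eqref{interp} and Lemma~\ref{green} give
\[
V(l^2,\cdot)=\sum_\beta V(l^2,\theta_\beta)\,e_\beta+O(1/l)f .
\]
Apply $\mathcal P_\xi$, evaluate at $\theta_\alpha$, divide by $s_\alpha$, and let $\ep\downarrow0$. The term with $\beta=\alpha$ is $O(l^3)$, since $\mathcal P_\xi e_\alpha\le1$. Using Lemma~\ref{poisson}, \eqref{pb}, and \eqref{err}, we obtain, for $\xi\ge1$,
\[
\Big|\langle w\rangle_\alpha(l+l^2+\xi)-\xi\sum_{\beta\ne\alpha}c_{\alpha\beta}\langle w\rangle_\beta(l+l^2)\Big|\le C\big(l^3+\xi/l\big).
\]
Divide by $\xi$ and let $\xi\to\infty$. All the limit points of $\langle w\rangle_\alpha(\ell)/\ell$ lie within $C/l$ of the sum on the left. Since $l$ is arbitrary, both limits in \eqref{junc} exist and are equal. \qed

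\section{Uniqueness for the limiting problem}\label{s8}

In this section, all the notions refer to the process $X^0$. Let $\Omega$ be a set of cells that no arrow leaves. We identify it with the union of its closed cells, with $\Sigma$ removed. This set is invariant for $X^0$. On its boundary walls, \eqref{trans} is the Neumann condition.

\begin{lemma}\label{uniq}
Suppose that $Lv=\sum_{a\subseteq\Omega}m_a\chi_a$ in $\Omega$, that $v(x_a)=Km_a$ for the wells $a\subseteq\Omega$, and that $|v|\le C\omega$. Suppose that $\langle v\rangle_\alpha(\ell)=o(\ell)$ for all $\psi$ and all local wells $\alpha\subseteq\Omega$. Then $v=0$.
\end{lemma}
\proof We show that $v$ is locally bounded near the open faces of codimension $k$, by induction on $k\ge2$. Below, $\tau$ is the exit time from a small cylinder $\{|y|<r,\ \rho<r\}$ centered on the face, and the starting point lies in the cylinder of half the size.

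Let $k=2$, and let $\tilde v$ be a mollification of $v$ in the variable $y$. It is harmonic near the ridge. With $\ell=\log(1/\rho)$, we have $|\tilde v|\le C\ell$, where $C$ does not depend on the mollifier. At the marked points, $\tilde v=o(\ell)$. This holds locally uniformly in $y$, since $\nabla_y\tilde v=O(\ell)$. Start the process at $(y,e^{-\ell},\theta)$. In the clock $A$, the time until $\Theta$ reaches a marked point is tight, and $\log(1/\rho)$ is a Brownian motion. So, with probability tending to one as $\ell\to\infty$, a marked point is reached before $\log(1/\rho)$ leaves $[\ell/2,2\ell]$ and before $Y$ moves by a fixed small distance. By optional stopping,
\begin{equation}\label{allangles}
\tilde v=o(\ell)\quad\text{uniformly in }\theta\text{ and locally uniformly in }y.
\end{equation}
The probability of reaching $\rho=e^{-\ell}$ before $\tau$ is $O(1/\ell)$. Hence $|\tilde v|\le C\,\E\log(1/\rho_\tau)$. This expectation is bounded uniformly in the starting point. Indeed, either $\rho_\tau=r$, or $\tau$ is the exit time of $Y$, which is independent of $\rho$ and has bounded negative moments. Removing the mollification, we see that $v$ is locally bounded.

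Let $k\ge3$, and let $x$ be at a small distance $\rho$ from a point of an open face of codimension $k$, in the normal direction. In $B(x,\rho/2)$, the function $v$ is bounded by the induction hypothesis. It also satisfies $|v|\le\Lambda(\rho/\rho_2)^n$ there, for some fixed $n$, where $\Lambda=C\rho^{1-k/2}\log(1/\rho)$. Let $S(t)=\sup_{B(x,t)\cap\Omega}|v|$. By Lemma~\ref{escape}(b) and optional stopping,
\[
S(t)\le(1-c)S(t')+C\Lambda\big(\rho/(t'-t)\big)^n,\qquad 0<t<t'\le\rho/2 .
\]
Iterating this along $t_j=(1-\vartheta^j)\rho/2$, $j\ge1$, with $1-c<\vartheta^n<1$, we get $|v(x)|\le C\Lambda$. Thus $v=o(\rho^{2-k})$, uniformly in $\theta$. The Bessel process reaches a small value $\rho$ with probability $O(\rho^{k-2})$. Hence $|v|\le C\,\E[\rho_\tau^{1-k/2}\log(1/\rho_\tau)]$. As before, this is bounded, since $\E\rho_t^{-s}\le Ct^{-s/2}$ for $0<s<k$. The induction is complete.

So $v$ is bounded, and $P^0_tv-v=\sum_am_a\int_0^tP^0_s\chi_a\,ds$. Integration against $\pi_a$ gives $m_a=0$. By Lemma~\ref{erg}(a), $v=\sum_ah_a\pi_a(v)$. Finally, $\pi_a(v)=v(x_a)=0$. \qed

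\section{Proof of the main result}\label{s9}

We first construct test functions that link the process to a Markov chain for each fixed $\ep$.

\begin{lemma}\label{test}
There are a Markov generator $M=M(\ep)$ and functions $H_b=H_b^\ep\ge0$ with $\sum_bH_b=1$ such that
\begin{equation}\label{H}
LH_b=\sum_aM_{ab}\chi_a,\qquad H_b(x_a)=\delta_{ab}+KM_{ab}.
\end{equation}
\end{lemma}
\proof Lemma~\ref{erg}(a), applied with $q(\ep)$ in place of $q^0$, shows that $X^\ep$ converges uniformly and exponentially to an invariant measure $\pi^\ep$ with $\pi^\ep(\chi_a)>0$. So $LH=\sum_am_a\chi_a$ has a bounded solution if and only if $\sum_am_a\pi^\ep(\chi_a)=0$, and the solution is unique up to a constant. The pairs $(H,m)$ thus form a space of dimension $N$.

We claim that $H\ge0$ if $H(x_a)\ge Km_a$ for all $a$. If no $m_a$ is positive, then $m=0$, and $H$ is a non-negative constant. Otherwise, $H(X^\ep_t)$ is a supermartingale until the process hits a core with $m_a>0$. Hence $\underline H=\inf H$ is attained at a point $z$ of such a core. In $2B_a$, we have $H-\underline H=g-m_aG_a\chi_a$, where $g\ge0$ and $\Delta g=0$. By the Harnack inequality,
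\[
H(x_a)-\underline H\le g(x_a)\le2^dg(z)=2^dm_aG_a\chi_a(z)\le Km_a .
\]
So $\underline H\ge0$, as claimed.

Applying the claim to $\pm H$, we see that the linear map $(H,m)\mapsto(H(x_a)-Km_a)_a$ is injective, and therefore bijective. This defines $H_b\ge0$ and $M$. By injectivity, $\sum_bH_b=1$ and $\sum_bM_{ab}=0$. Also, $M_{ab}=H_b(x_a)/K\ge0$ for $a\ne b$. \qed

\begin{lemma}\label{rates}
As $\ep\downarrow0$, $M\to0$ and $H_b\to h_b$ locally uniformly in $E$. The limiting problem for $b$ has a unique solution, $H_b/\kappa_i\to w_i$, and $M_{ab}/\kappa_{ab}\to m_{ab}>0$ for $a\neq b$.
\end{lemma}
\proof By \eqref{H}, $M$ is bounded. By Lemma~\ref{wall} and interior estimates, the functions $H_b$ are locally equicontinuous in $E$. Let $(H^0_b,M^0)$ be a limit point. By Lemma~\ref{cont}, $P^0_tH^0_b-H^0_b=\sum_aM^0_{ab}\int_0^tP^0_s\chi_a\,ds$. Integration against $\pi_a$ gives $M^0=0$. Then $H^0_b=h_b$, by Lemma~\ref{erg}(a) and the equalities $H^0_b(x_a)=\delta_{ab}$.

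Put $s_i=H_b(o_i)$, so that $s_i\to1$ for $i\in b$. By Lemmas~\ref{growth} and~\ref{ridge}, $\nu s_j\le Cs_i$ for each edge $i\to j$ of weight $\nu$. Hence $s_i\ge c\kappa_i$. If $U_i$ contains the core of a well $a\ne b$, then $0\le H_b=g-M_{ab}G_a\chi_a$ in $2B_a$, where $\Delta g=0$ and $g\le Cs_i$. So $M_{ab}\le Cs_i$. Together with Lemmas~\ref{wall} and~\ref{growth}, this shows that the functions $H_b/s_i$ are bounded by $C\omega$ and are precompact in $C^\infty_{\rm loc}(\overline U_i\setminus\Sigma)$.

Let us prove that $s_i\le C\kappa_i$. Suppose that $\max_is_i/\kappa_i\to\infty$ along a sequence. We pass to a subsequence along which all the functions and ratios below converge. Among the cells for which $s_i/\kappa_i$ has the largest order, let $I$ consist of those for which $s_i$ has the largest order. Let $s$ be one of these $s_i$. If an edge of weight $\nu$ goes from $i\in I$ to $j$ and $\nu s_j\asymp s$, then
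\[
s_j/\kappa_j\ge cs_i/(\nu\kappa_j)\ge cs_i/\kappa_i,\qquad s_j\ge cs,
\]
so $j\in I$. Consequently, $\nu s_j\ll s$ for every edge that leaves $I$. The same is true for junction edges within $I$, since their weights tend to zero.

Let $\Omega$ consist of $I$ and of the cells with $s_j\ll s$. No arrow leaves $\Omega$, and $\Omega$ contains no cell of $b$. Let $v$ be the limit of $H_b/s$ in $\Omega$. It vanishes outside the cells of $I$. It satisfies \eqref{trans}, with $q^0$, on the interior walls of $\Omega$. On a wall between $i\in I$ and $j\notin\Omega$, it satisfies the Neumann condition, since $q_{ij}s_j\ll s$. By Lemma~\ref{ridge}, $\langle v\rangle_\alpha=o(\ell)$ for all $\alpha\subseteq\Omega$. In view of \eqref{H}, Lemma~\ref{uniq} applies and gives $v=0$. This contradicts $v(o_i)>0$ for $i\in I$.

Thus $s_i\asymp\kappa_i$. Every limit point of $(H_b/\kappa_i,\,M_{ab}/\kappa_{ab})$ solves the limiting problem. Indeed, (1) follows from \eqref{H}, (2) from continuity and \eqref{trans}, (3) from Lemma~\ref{ridge}, and (4) from Lemma~\ref{growth}.

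Next, take two solutions of the limiting problem. Suppose that they agree on the cells with $\kappa_j\gg\kappa$, where $\kappa$ is one of the functions $\kappa_i$. Let $v$ be their difference on the cells with $\kappa_i=\kappa$, and let $v=0$ on the cells with $\kappa_i\ll\kappa$. No arrow leaves the union of these two sets of cells. The sources in (2) and (3) cancel, so $v$ satisfies the hypotheses of Lemma~\ref{uniq}, with $m_b=0$. Hence $v=0$. By induction, the solution is unique, and the whole family converges.

Finally, if $m_{ab}=0$, then $w\ge0$ solves the Laplace equation in the cell $U_i$ containing $x_a$ and vanishes at $x_a$. Then $w=0$ in $U_i$, contrary to $s_i\asymp\kappa_i$. \qed
\medskip

\noindent{\it Proof of Theorem~\ref{main}.} The statements on the limiting problem are contained in Lemma~\ref{rates}. Let $|f|\le1$, and put
\[
g_a(t)=\sum_b(e^{tM})_{ab}\,\pi_b(f),\qquad u(t,x)=\sum_ag_a(t)H_a(x).
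\]
By \eqref{H}, $\partial_tu-Lu=\sum_ag_a'(t)(H_a-\chi_a)$. Therefore,
\[
u(t,\cdot)-P^\ep_tf=P^\ep_t\big(u(0,\cdot)-f\big)+\sum_a\int_0^tg_a'(s)\,P^\ep_{t-s}(H_a-\chi_a)\,ds .
\]
By Lemma~\ref{rates}, $\pi_b(H_a)\to\delta_{ab}=\pi_b(\chi_a)$. So the integrals of $u(0,\cdot)-f$ and of $H_a-\chi_a$ against each $\pi_b$ tend to zero, uniformly in $f$. Given $\delta>0$, take $T$ from Lemma~\ref{erg}(b), and let $t\ge T$. The first term on the right is at most $2\delta+o(1)$. The integral over $[0,t-T]$ is at most $C\delta+o(1)$, since $\int_0^\infty|g'|ds\le C$ by Lemma~\ref{chain}(b). The integral over $[t-T,t]$ is at most $CT\|M\|\to0$. By Lemmas~\ref{rates} and~\ref{chain}(c), we can replace $M$ by $\widehat M$. We conclude that
\begin{equation}\label{final}
\sup_{t\ge T(\ep)}\ \sup_{|f|\le1}\ \Big\|P^\ep_tf-\sum_{a,b}H_a\,(e^{t\widehat M})_{ab}\,\pi_b(f)\Big\|_\infty\to0 .
\end{equation}
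Since $H_a\to h_a$ locally uniformly in $E$, the theorem follows. \qed

\section{Time scales, eigenvalues, and explicit rates}\label{s10}

\noindent{\it Proof of Corollary~\ref{meta}.} (a) The ordering of the $t_j$ follows from Lemma~\ref{chain}(a) and $\widehat M\to0$. The ratios $\Phi_j(a,b)/\Phi_j$ converge by Assumption 2. If $\lambda\asymp1/t(\ep)$, then the term $\Phi_j\lambda^j$ dominates the denominator in \eqref{forest}, while $\Phi_i(a,b)\le\Phi_i$ for all $i$. So the Laplace transform of $s\mapsto(e^{st(\ep)\widehat M})_{ab}$ converges to that of the constant $\lim\Phi_j(a,b)/\Phi_j$. By Lemma~\ref{chain}(b), the function itself converges to this constant for $s>0$. Now apply Theorem~\ref{main}.

(b) Each non-zero $Q_{\alpha\beta}$ is equivalent to a constant times a power of $\ep$ with exponent in $\mathbb G$. So are the non-zero forest weights for $Q$, which we again denote by $\Phi$. Insert \eqref{forest} into \eqref{gamma}, and substitute $\lambda=z\Phi_j/\Phi_{j+1}$ in the $j$-th term. With $n$ local wells, we get
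\[
\gamma_{\alpha\beta}=\frac1\pi\sum_{j=1}^{n-1}\frac{\Phi_j(\alpha,\beta)}{\sqrt{\Phi_j\Phi_{j+1}}}\int_0^\infty\frac{z^{j-1/2}\,dz}{\sum_i\varphi_{ij}z^i},\qquad\varphi_{ij}=\frac{\Phi_i}{\Phi_j}\Big(\frac{\Phi_j}{\Phi_{j+1}}\Big)^{i-j}.
\]
The coefficients $\varphi_{ij}$ are bounded by Lemma~\ref{chain}(a), and therefore converge. Also, $\varphi_{jj}=\varphi_{j+1,j}=1$. By dominated convergence, each integral has a finite positive limit. Thus $\gamma_{\alpha\beta}$ is equivalent to a constant times a power of $\ep$ with exponent in $\frac12\mathbb G$. This gives Assumption 2 and the same property for $\widehat M_{ab}$ and $t_j$. \qed
\medskip

\noindent{\it Proof of Corollary~\ref{eig}.} The diffusion associated with the form $\frac12\int p|\nabla u|^2$ in $L^2(p\,dx)$ obeys the local rules of Section~\ref{s2}, and $\Sigma$ is polar for it. So it coincides with $X^\ep$. Its semigroup maps $L^2$ into bounded functions. Hence the non-zero spectrum of $P^\ep_t$ on bounded functions consists of the numbers $e^{-t\lambda_j}$, with their multiplicities.

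Let $t=t(\ep)\to\infty$, and pass to a subsequence along which $e^{t\widehat M}$ converges to a matrix $Z$. By \eqref{final}, $P^\ep_t-\mathbf He^{t\widehat M}\boldsymbol\pi\to0$ in the operator norm, where $\mathbf Hg=\sum_ag_aH_a$ and $\boldsymbol\pi f=(\pi_b(f))_b$. These two operators are uniformly bounded, and $\boldsymbol\pi\mathbf H\to I$. We have
\[
(z-\mathbf He^{t\widehat M}\boldsymbol\pi)^{-1}=z^{-1}\big(I+\mathbf He^{t\widehat M}(z-\boldsymbol\pi\mathbf He^{t\widehat M})^{-1}\boldsymbol\pi\big),
\]
which is uniformly bounded away from zero and the spectrum of $Z$. Comparing the ranks of the Riesz projections, we get $e^{-t\lambda_j}-|e^{tz_j}|\to0$ for $j\le N$, and $e^{-t\lambda_{N+1}}\to0$. The choice $t=-1/\operatorname{Re}z_j$ gives the first claim. The second one follows since $t(\ep)\to\infty$ is arbitrary. \qed
\medskip

\noindent{\it Proof of Proposition~\ref{explicit}.} The process $X^0$ is symmetric in $D_a$ with respect to $p\,dx$, so $\pi_a=p\,dx$. The sectors of $a$ around a ridge form a union of local wells. By the hypothesis on paths, the coefficients $c_{ij}$ and $c_{\alpha\beta}$ vanish for all edges leaving $a$, except for junction edges that end in $b$. Also, $w=h_b=1$ on $D_b$. So $w$ satisfies the Neumann condition on the boundary of $D_a$, and \eqref{junc} reads
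\[
\langle w\rangle_\alpha(\ell)/\ell\to\sigma_\alpha\int\psi\,dy,\qquad\text{where }\sigma_\alpha=\sum_{\beta\subseteq b}c_{\alpha\beta}.
\]
The argument that led to \eqref{allangles}, applied to $w-\sigma_\alpha\ell$ in the wedge $\alpha$, shows that this holds with $\theta_\alpha$ replaced by any $\theta\in\alpha$, uniformly. Since $|w|\le C\ell$, it extends to continuous, compactly supported $\psi$. By Lemma~\ref{growth}, $|\nabla w|\le C\omega/\rho_2$.

Let $\phi_\delta=\min(1,(\rho_3/\delta-1)^+)$ and $\zeta_n=\min(1,(2-n^{-1}\log(1/\rho_2))^+)$. Multiply the equation $\frac12\Delta w=m_{ab}\chi_a$ by $p\phi_\delta\zeta_n$ and integrate over $D_a$. The terms on the walls cancel, so
\[
m_{ab}=-\frac12\int p\,\phi_\delta\nabla w\cdot\nabla\zeta_n\,dx-\frac12\int p\,\zeta_n\nabla w\cdot\nabla\phi_\delta\,dx .
\]
The first term is the sum over the ridges of $\frac1{2n}\iint\int_n^{2n}p\,\phi_\delta\,\partial_\ell w\,d\ell\,d\theta\,dy$. In it, $\phi_\delta$ can be replaced by its value on the ridge, with an error that vanishes as $n\to\infty$. So this term tends to
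\[
\frac12\sum_R\sum_{\alpha\subseteq a}\sigma_\alpha\int_\alpha p\,d\theta\int_R\phi_\delta\,dy .
\]
The second term is zero if $d=2$. If $d\ge3$, note that $\omega\le C\rho_2^{-1/4}\prod_{k\ge3}\rho_k^{-1/2}$. For $r_2\le\dots\le r_d$, the set where $\rho_k\le r_k$ for all $k$ has volume at most $Cr_2^2r_3\cdots r_d$. Summing over dyadic values of the $r_k$, we bound the second term by
\[
\frac C\delta\int_{\{\rho_3\le2\delta\}}\frac{\omega}{\rho_2}\,dx\le C\delta^{1/4}.
\]
Let $n\to\infty$ and then $\delta\downarrow0$. Since $c_{\alpha\beta}=\lim\gamma_{\alpha\beta}/\kappa_{ab}$ for $\alpha\subseteq a$ and $\beta\subseteq b$, we obtain the required formula. \qed

\end{document}
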